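\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\gap}{\mathsf{g}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[Random semidefinite programs]{Solving Random Semidefinite Programs in Logarithmically Many First-Order Steps}
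\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{average-case complexity, comparison inequality, error bound, primal-dual method, random matrix theory, semidefinite programming}
\subjclass[2020]{90C22, 60B20, 68Q25}

\begin{abstract}
The known guarantees for solving a semidefinite program to high accuracy involve a number of iterations that grows polynomially with the size of the program. This paper shows that the growth disappears on average.

We consider programs with an $n\times n$ matrix variable and $m$ Gaussian constraints, where $m$ may lie anywhere between $n^{\delta}$ and $(1-\delta)n(n+1)/2$. With high probability, the primal-dual hybrid gradient method with suitably scaled constant steps converges from its first iteration at a linear rate that depends only on $\delta$. Accuracy $\varepsilon$ is therefore reached after $O(\log(n/\varepsilon))$ passes over the data and as many eigendecompositions. For $m\geq n$, the running time is linear in the size of the input, up to this logarithm.

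No solution is planted in the model. We prove instead that the joint law of the solution and the constraints is controlled, at a polynomial cost, by a planted model built from one Gaussian matrix. This yields global growth inequalities whose constants involve neither the dimension nor a strict complementarity gap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $E$ be the space of real symmetric $n\times n$ matrices, of dimension $D\equiv n(n+1)/2$, and let $\Delta\equiv\{X\in E: X\succeq0,\ \tr X=1\}$. Consider the semidefinite program
\begin{align}\label{eqn:sdp}
\min\big\{\ip{C}{X}:\ X\in\Delta,\ \ip{A_i}{X}=0\ \text{ for }1\leq i\leq m\big\}.
\end{align}
Every semidefinite program whose feasible matrices have a fixed positive trace can be put in this form. With $\A X\equiv(\ip{A_i}{X})_{i\leq m}$, the dual of \eqref{eqn:sdp} is the eigenvalue optimization problem
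\begin{align}\label{eqn:dual}
\max_{y\in\R^m}\lambda_{\min}(C+\A^*y).
\end{align}
The input consists of about $mn^2/2$ numbers.

The general algorithms that solve \eqref{eqn:sdp} to high accuracy cost polynomially more than reading this input. Up to logarithmic factors, cutting plane methods use $m$ iterations \cite{JLSW20} and interior point methods use $\sqrt n$ iterations \cite{VB96}. The latter can be implemented in time $\sqrt n(mn^2+m^\omega+n^\omega)$ \cite{JKLPS20}, and in time $m^\omega+m^{9/4}$ when $m\asymp n^2$ \cite{HJSTZ22}, up to subpolynomial factors. Here $\omega$ is the exponent of matrix multiplication. First-order methods have cheaper iterations, but their general guarantees are polynomial in the inverse accuracy.

For linear programming, the gap between worst-case and typical behavior has been studied through random instances since \cite{Sma83,Bor87,Tod91}. We take up the corresponding question for semidefinite programming: \emph{how much work does a typical program require?} In our model, $C,A_1,\ldots,A_m$ are independent Gaussian matrices of trace zero. Equivalently, the constraints come from the Gaussian orthogonal ensemble, and their right-hand sides are chosen to make $I/n$ feasible. After a change of variables this is the semidefinite version of Todd's model \cite{Tod91}; see Remark \ref{rmk:todd}.

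\subsection{A dimension-free rate}

We analyze the primal-dual hybrid gradient method \cite{CP11}. Starting from $X_0=I/n$ and $y_0=0$, it computes
\begin{align}\label{eqn:pdhg}
X_{k+1}=\Pi_\Delta\big(X_k-\tau(C+\A^*y_k)\big),\qquad
y_{k+1}=y_k+\sigma\A(2X_{k+1}-X_k),
\end{align}
where $\Pi_\Delta$ is the Euclidean projection onto $\Delta$. One iteration applies $\A$ and $\A^*$ once and computes one eigendecomposition.

Normalize the data so that $\nm{\A}_{\op}\asymp\nm{C}_{\op}\asymp1$, and take $\tau=n/m$ and $\sigma=\eta n$ for a small constant $\eta$. Theorem \ref{thm:main} shows that, with high probability, the primal and dual solutions $X_*,y_*$ satisfy
\begin{align}\label{eqn:intro}
\frac mn\nm{X_k-X_*}^2+\frac1n\nm{y_k-y_*}^2\leq Ke^{-k/K}\quad\text{for all }k\geq0 .
\end{align}
The same constant $K=K(\delta)$ serves the whole range $n^\delta\leq m\leq(1-\delta)D$. If an eigendecomposition is charged the customary $O(n^3)$ operations, accuracy $\varepsilon$ costs
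\begin{align}\label{eqn:cost}
O\big((mn^2+n^3)\log(n/\varepsilon)\big)
\end{align}
operations. For $m\geq n$ this is the size of the input times a logarithm. Compared with the bounds above, the exponent of $n$ drops from $3.5$ to $3$ when $m\asymp n$, and from $\max\{2\omega,4.5\}$ to $4$ when $m\asymp n^2$. To our knowledge, no logarithmic iteration bound was previously available for this model.

\subsection{The law of the solution}

Two obstacles stand in the way of \eqref{eqn:intro}. The first is that the usual analysis of \eqref{eqn:pdhg} requires $\sigma\tau\nm{\A}_{\op}^2\leq1$, whereas here this product has order $\eta n^2/m$. Such long steps are stable only because the boundary of $\Delta$ is curved. Theorem \ref{thm:growth} expresses the effect of the curvature through three inequalities around the solution.

The second obstacle is that these inequalities concern the position of the constraints relative to the eigenvectors of the solution, which themselves depend on the constraints. Theorem \ref{thm:law} removes this dependence. It compares the program with a planted one, in which the primal solution and the dual slack matrix are proportional to the positive and negative parts of $G+sI$, for a Gaussian matrix $G$ and a scalar $s$. The constraints of the planted program are drawn \emph{after} its solution.

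\subsection{Further literature}

\subsubsection{Relation to linear convergence theory}
Generic semidefinite programs are nondegenerate and strictly complementary, and the ranks of their solutions obey dimension inequalities \cite{AHO97,Pat98}. Regularity conditions of this kind give error bounds and linear convergence for first-order methods \cite{HSZ18,DU21,KJY25}. The constants in those results depend on the instance, for example through the smallest positive eigenvalues of the optimal matrices. We use no lower bound on these eigenvalues. For random \emph{linear} programs, \cite{Xio25} bounds the iteration count of a restarted form of the same method by a polynomial in the dimensions.

Dimension-free rates and long steps are familiar in signal recovery, where restricted convexity and smoothness hold around a signal that is independent of the measurements \cite{ANW12,ORS18}. We borrow this use of restricted inequalities, although \eqref{eqn:sdp} has no such signal.

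\subsubsection{Relation to random conic programs}
The closest average-case results are due to Amelunxen and B\"urgisser. They bounded the expected logarithm of a condition number of conic feasibility problems \cite{AB15b}, which controls the logarithmic factor in interior point bounds but leaves the factor $\sqrt n$. They also obtained the rank distribution of a Gaussian semidefinite program by integral geometry \cite{AB15a}. Recent work on feasibility thresholds, values and ranks of random semidefinite programs includes \cite{MW26,KS26,Rank26}.

Our comparison theorem rests on the double fibration technique of \cite{BCSS98}. The idea of transferring very likely properties from a planted model is known from random constraint satisfaction \cite{AC08}.

\subsection{Organization}
Section \ref{sec:results} states the results, and Section \ref{sec:outline} lists the external tools and outlines the argument. Section \ref{sec:prelim} collects preliminary estimates. The proofs occupy Sections \ref{sec:law} to \ref{sec:conv}.

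\subsection{Notation}
We equip $E$ with $\ip{X}{Y}=\tr(XY)$. The symbols $\nm{\cdot}$, $\nm{\cdot}_{\op}$ and $\nm{\cdot}_{\nuc}$ denote the Euclidean (Frobenius), operator and nuclear norms. Let $E_0\equiv\{X\in E:\tr X=0\}$, and let $P_F$ be the orthogonal projection onto a subspace $F$. For $Z\in E$, write $Z=Z_+-Z_-$ with $Z_\pm\succeq0$ and $Z_+Z_-=0$.

The letter $G$ denotes a standard Gaussian vector of $E$, and $w(T)\equiv\E\sup_{x\in T}\ip{G}{x}$ is the Gaussian width of $T\subset E$. Throughout,
\[
\nu\equiv m/n .
\]
Unless stated otherwise, the positive constants $c,K$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $\delta$, and $n$ is large in terms of $\delta$.

\section{Main results}\label{sec:results}

\subsection{Working assumptions}

\begin{assumption}\label{ass:dim}
$n^\delta\leq m\leq(1-\delta)D$ for a fixed $\delta\in(0,1)$.
\end{assumption}

\begin{assumption}\label{ass:data}
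$\sqrt n\,C,\ nA_1,\ldots,nA_m$ are independent standard Gaussian vectors of $E_0$.
\end{assumption}

Both assumptions are in force for the rest of the paper. Since $I/n$ is strictly feasible and $\Delta$ is compact, \eqref{eqn:sdp} and \eqref{eqn:dual} have solutions $X_*,y_*$ and a common value, which we denote by $-\lambda_*$. The slack matrix and the primal gap are
\begin{align}\label{eqn:slack}
S_*\equiv C+\A^*y_*+\lambda_*I\succeq0,\qquad \gap(X)\equiv\ip{S_*}{X}.
\end{align}
They satisfy $X_*S_*=0$, $\tr S_*=n\lambda_*$ and $\gap\geq0$ on $\Delta$.

\subsection{Convergence of the primal-dual method}

\begin{theorem}\label{thm:main}
There is $K=K(\delta)>1$ such that for $n\geq K$, the following holds with probability at least $1-n^{-10}$. The solutions $X_*,y_*$ are unique. For every $\eta\in(0,1/K]$, the iterates \eqref{eqn:pdhg} with $\tau=1/\nu$ and $\sigma=\eta n$ satisfy
\[
\nu\nm{X_k-X_*}^2+\frac1n\nm{y_k-y_*}^2\leq\frac K\eta\Big(1-\frac\eta K\Big)^k\quad\text{for all }k\geq0 .
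\]
\end{theorem}

With $\eta=1/K$, both errors are below $\varepsilon\in(0,1)$ after $O(\log(n/\varepsilon))$ iterations. This gives \eqref{eqn:cost}.

\begin{remark}\label{rmk:todd}
The semidefinite version of Todd's model is
\[
\min\{\tr X:\ X\succeq0,\ \ip{G_i}{X}=\tr G_i\ \text{ for }0\leq i\leq m\},
\]
where the $G_i$ are independent copies of $G$. The vector $b=(\tr G_i)_i$ is independent of the traceless parts of the $G_i$. One reflection of the equations turns it into $(\nm b,0,\ldots,0)$, and the new traceless parts $\tilde G_i$ are again independent and standard. Writing $X=\theta\bar X$ with $\bar X\in\Delta$, the equations become $\ip{\tilde G_i}{\bar X}=0$ for $i\geq1$ and $\theta(\ip{\tilde G_0}{\bar X}+\nm b/n)=\nm b$. Minimizing $\theta$ is thus \eqref{eqn:sdp} with $C=-\tilde G_0/\sqrt n$. The reduction takes $O(mn^2)$ operations.
\end{remark}

\begin{remark}
The theorem concerns exact arithmetic and exact projections, and we do not compute $K$. The proof uses the rotational invariance of the data. It does not cover other distributions, or values of $m$ outside Assumption \ref{ass:dim}.
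\end{remark}

\subsection{Global growth inequalities}

Theorem \ref{thm:main} is a deterministic consequence of the next result.

\begin{theorem}\label{thm:growth}
With probability at least $1-n^{-10}$, the solutions $X_*,y_*$ are unique, $\lambda_*\leq2$, $\nm{y_*}^2\leq Kn$, and the following hold.
\begin{enumerate}
\item \emph{(Restricted smoothness).} For all $X,X'\in\Delta$,
\[
n\nm{\A(X-X')}^2\leq K\big(\nu\nm{X-X'}^2+\gap(X)+\gap(X')\big).
\]
\item \emph{(Primal growth).} For all $X\in\Delta$,
\[
\nu\nm{X-X_*}^2\leq K\big(n\nm{\A X}^2+\gap(X)\big).
\]
\item \emph{(Dual growth).} Let $R\geq1$, $\nm{y-y_*}\leq R\sqrt n$, $\lambda\in\R$ and $Q\in E$. If $S\equiv C+\A^*y+\lambda I+Q\succeq0$, then
\[
n^{-1}\nm{y-y_*}^2\leq K_R\big(\ip{X_*}{S}+\nu^{-1}\nm Q^2\big).
\]
\end{enumerate}
Here $K$ depends only on $\delta$, and $K_R$ only on $\delta$ and $R$.
\end{theorem}

\subsection{Comparison with a planted model}\label{sec:planted}

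Let $\Gr$ be the Grassmannian of $(m+1)$-dimensional subspaces of $E$. Call $(X,S,N)$ a \emph{complementary triple} if $N\in\Gr$, the matrices $X,S\succeq0$ are nonzero, and
\begin{align}\label{eqn:triple}
XS=0,\qquad u\equiv X-I\perp N,\qquad v\equiv S-I\in N .
\end{align}
These are the optimality conditions of the program in Remark \ref{rmk:todd}. Since $\ip uv=0$, they imply $\tr X+\tr S=n$. Both $X$ and $S$ are singular, so $1\leq\nm u,\nm v\leq2n$. We put
\[
F\equiv\{u,v\}^\perp,\qquad N'\equiv N\cap F,\qquad \bar X\equiv X/\tr X,\qquad \bar S\equiv nS/\tr S .
\]

Now let $s\in\R$, and let $Z\in E$ be nonsingular and indefinite. By monotonicity, there are unique $t_1,t_2>0$ with
\begin{align}\label{eqn:t}
t_1-t_2=s,\qquad \tr Z_+/t_1+\tr Z_-/t_2=n .
\end{align}
Set $X=Z_+/t_1$ and $S=Z_-/t_2$. Then $\ip uv=0$. Let $\Prob_{s,Z}$ be the law of the complementary triple $(X,S,\R v\oplus N')$, where $N'$ is a uniformly random $m$-dimensional subspace of $F$.

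Let $\Omega$ be the derivative of $Z\mapsto Z_+$. If $Z$ has eigenvalues $z_1\geq\cdots\geq z_r>0>z_{r+1}\geq\cdots\geq z_n$, then $\Omega$ is a self-adjoint operator on $E$ with eigenvalues
\begin{align}\label{eqn:omega}
\omega_{il}=1\ \ (i\leq l\leq r),\qquad
\omega_{il}=\frac{z_i}{z_i-z_l}\ \ (i\leq r<l),\qquad
\omega_{il}=0\ \ (r<i\leq l).
\end{align}
Let $\pi(Z)$ be the probability that $D$ independent Bernoulli variables with these means sum to $m+1$. If $Z$ is singular or definite, put $\pi(Z)=0$.

\begin{theorem}\label{thm:law}
Let $N$ be uniform on $\Gr$, and let $\mathcal E$ be a Borel set of complementary triples. Then
\[
\Prob\big((X,S,N)\in\mathcal E\text{ for some }X,S\big)\leq16n^9\sup_{s\in\R}\E\big[\pi(G+sI)\,\Prob_{s,G+sI}(\mathcal E)^{1/2}\big].
\]
\end{theorem}

The factor $\pi$ is negligible unless $\tr\Omega$ is close to $m$, and this determines the relevant shifts $s$.

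\section{Proof outline}\label{sec:outline}

\subsection{Technical tools}

We use three published results. The first is Gordon's comparison inequality \cite{Gor85,Gor88}, combined with Gaussian concentration.

\begin{theorem}\label{thm:gordon}
Let $F\subset E$ be a subspace, let $\Gamma:F\to\R^m$ be a standard Gaussian matrix, and let $T\subset F$ be compact, nonempty and contained in the centered ball of radius $\rho$. For $t\geq0$, each of the following holds with probability at least $1-e^{-t^2/2}$.
\begin{enumerate}
\item $\max_{x\in T}\nm{\Gamma x}\leq w(T)+\rho(\sqrt m+t)$.
\item $\min_{x\in T}\nm{\Gamma x}\geq\rho(\sqrt m-1-t)-w(T)$, provided $T$ lies on the sphere of radius $\rho$.
\item $\min_{\nm y=1}\max_{x\in T}\ip{y}{\Gamma x}\geq w(T)-\rho(\sqrt m+1+t)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BvH16}]\label{thm:bvh}
If $Y\in E$ has independent entries $Y_{il}\sim\mathcal N(0,b_{il}^2)$ for $i\leq l$, then $\E\nm Y_{\op}\lesssim\max_i(\sum_lb_{il}^2)^{1/2}+\max_{i,l}|b_{il}|\sqrt{\log n}$.
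\end{theorem}

\begin{theorem}[\cite{EYY12}]\label{thm:rigid}
Let $\gamma_1\geq\cdots\geq\gamma_n$ be the eigenvalues of $G/\sqrt{2n}$, and define $\bar\gamma_i$ by $\frac2\pi\int_{\bar\gamma_i}^1\sqrt{1-x^2}\,dx=i/n$. For fixed $\varepsilon>0$ and large $n$, we have $\max_i|\gamma_i-\bar\gamma_i|\leq n^{\varepsilon-2/3}$ with probability at least $1-n^{-100}$.
\end{theorem}

\subsection{Outline of the argument}

\noindent(\emph{\textbf{Step 1}: Planting}). A complementary triple can be specified by choosing either $N$ or $Z$ first. The Jacobian between the two descriptions is bounded by a positive combination of squared minors of a random orthogonal matrix. Its $L^2$ norm is small enough to give Theorem \ref{thm:law}.

\smallskip
\noindent(\emph{\textbf{Step 2}: Regularity of the planted model}). The value of $\tr\Omega$ counts the pairs of positive eigenvalues fully, and the pairs of opposite signs fractionally. Hence $\tr\Omega\approx m$ forces the rank inequalities of \cite{AHO97,Pat98} to hold with a constant factor to spare. This leaves room to apply Theorem \ref{thm:gordon} to the subspace $N'$.

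\smallskip
\noindent(\emph{\textbf{Step 3}: Transfer}). One auxiliary random variable turns the solution of \eqref{eqn:sdp} into a complementary triple with uniform $N$. The estimates for $N'$ then give Theorem \ref{thm:growth}.

\smallskip
\noindent(\emph{\textbf{Step 4}: Convergence}). The iteration satisfies an exact energy identity. Restricted smoothness absorbs the only term of the wrong sign, and the growth inequalities bound the energy by its decrease.

\section{Proof preliminaries}\label{sec:prelim}

The first lemma is a form of the low $M^*$ estimate \cite{PT86,Gor88}.

\begin{lemma}\label{lem:section}
Fix $K_1>1$. Let $F,\Gamma$ be as in Theorem \ref{thm:gordon}, and extend $\Gamma$ by zero on $F^\perp$. Let $V\subset E$ be a subspace with $\dim V\leq(1-1/K_1)m$, and let $T\subset E$ be compact, convex and symmetric with $w(T)\leq K_1\sqrt n$. With probability at least $1-2e^{-cm}$, all $b\geq0$ and $x\in V+bT$ satisfy
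\[
n^{-1/2}\nm{\Gamma x}\leq K\big(\sqrt\nu\nm{P_Fx}+b\big),\qquad
\sqrt\nu\nm{P_Fx}\leq K\big(n^{-1/2}\nm{\Gamma x}+b\big).
\]
Here $c,K$ depend only on $K_1$.
\end{lemma}

\begin{proof}
By scaling and continuity we may take $b=1$. Put $\rho=4K_1^2/\sqrt\nu$ and $T_\rho=\{x\in P_F(V+T):\nm x\leq\rho\}$. Splitting $x\in T_\rho$ along $P_FV$ and its orthogonal complement gives
\[
w(T_\rho)\leq\rho\sqrt{\dim V}+w(T)\leq\Big(1-\frac1{4K_1}\Big)\rho\sqrt m .
\]
Apply Theorem \ref{thm:gordon}-(1),(2) with $t=\sqrt m/(8K_1)$. We obtain $\nm{\Gamma x}\leq3\rho\sqrt m$ on $T_\rho$, and $\nm{\Gamma x}\geq\rho\sqrt m/(16K_1)$ at those points of $T_\rho$ that have norm $\rho$. This proves both inequalities when $\nm{P_Fx}\leq\rho$. Since $P_F(V+T)$ is convex and contains $0$, any longer vector in it can be scaled down to a point of $T_\rho$ of norm $\rho$.
\end{proof}

Let $M\equiv\operatorname{span}\{A_1,\ldots,A_m\}$ and $C_\perp\equiv C-P_MC$.

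\begin{lemma}\label{lem:data}
With probability at least $1-e^{-cn^\delta}$, the following hold.
\begin{enumerate}
\item The $m$ singular values of $\A$ lie in $[c,2]$, $\nm C_{\op}\leq2$ and $\nm{C_\perp}\geq c\sqrt n$.
\item $\sqrt n\nm{\A\Phi}\lesssim\sqrt\nu\nm\Phi+\nm\Phi_{\nuc}$ for all $\Phi\in E$.
\item $\nm X\lesssim\nu^{-1/2}$ for every feasible point $X$ of \eqref{eqn:sdp}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) consists of the standard bounds for Gaussian matrices and for $n\nm{C_\perp}^2\sim\chi^2_{D-1-m}$. For the rest, use Lemma \ref{lem:section} with $F=E_0$, $\Gamma=n\A$ and $V=\{0\}$. Take $T$ to be the unit ball of the nuclear norm, so that $w(T)=\E\nm G_{\op}\leq2\sqrt n$. The first inequality of the lemma gives (2). The second gives $\nm{X-I/n}\lesssim\nu^{-1/2}$, and $\nm{I/n}\leq\nu^{-1/2}$.
\end{proof}

\section{The planted model: Proof of Theorem \ref{thm:law}}\label{sec:law}

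We may restrict attention to triples with $X+S$ nonsingular. Indeed, a pair $(X,S)$ is determined by $Z=X-S$, which satisfies $\nm Z_{\nuc}=n$. The singular matrices of this norm form a semialgebraic set of dimension at most $D-2$. Given $(X,S)$, the admissible $N$ form a Grassmannian of dimension $m(D-m-2)$. The sum of these dimensions is $\dim\Gr-1$, so the corresponding subspaces $N$ form a null set.

\smallskip
\noindent(\textbf{Step 1}). We first compute a Jacobian. Let $\mathcal I$ be the manifold of all $(s,Z,N)$, where $Z$ is nonsingular and indefinite and $N$ belongs to the support $\mathcal F_{s,Z}$ of its law under $\Prob_{s,Z}$. Equip $\mathcal I$ with the measure $ds\,dZ$ times the Riemannian volume on $\mathcal F_{s,Z}$. Consider the smooth map
\[
\mathcal I\ni(s,Z,N)\longmapsto(t_1,t_2,N)\in(0,\infty)^2\times\Gr
\]
between manifolds of equal dimension. The preimages of $(t_1,t_2,N)$ correspond bijectively to the triples $(X,S,N)$ with $X+S$ nonsingular, through $Z=t_1X-t_2S$.

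Put $p=t_1u=Z_+-t_1I$ and $q=t_2v=Z_--t_2I$. Then $p\perp q$ and $p-q=Z-sI$. Write $P=P_N$ and $P^\perp=P_{N^\perp}$, and define
\[
\mathcal J\equiv P\Omega+P^\perp(\mathrm{Id}-\Omega),\qquad
\kappa\equiv-\tr(p+q)=t_1\tr S+t_2\tr X .
\]
We claim that the Jacobian of the map is
\begin{align}\label{eqn:jac}
\frac{|\det\mathcal J|}{\kappa\,\nm p^m\nm q^{D-m-2}} .
\end{align}

A tangent vector to $\Gr$ at $N$ is a linear map $B:N^\perp\to N$, with the Hilbert--Schmidt norm, and $\dot P=B+B^*$. It is tangent to $\mathcal F_{s,Z}$ exactly when $Bp=0$ and $B^*q=0$. Our map is an isometry along $\mathcal F_{s,Z}$ and preserves $s=t_1-t_2$. It therefore suffices to find the determinant of $\dot Z\mapsto(\dot t,B)$ at fixed $s$, where $\dot t=\dot t_1=\dot t_2$ and $B$ is the component normal to $\mathcal F_{s,Z}$.

We have $\dot p=\Omega\dot Z-\dot tI$ and $\dot q=(\Omega-\mathrm{Id})\dot Z-\dot tI$. Differentiating $Pp=0$ and $P^\perp q=0$ yields
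\begin{align}\label{eqn:diff}
\mathcal J\dot Z=\dot t\,(P-P^\perp)I-(Bp+B^*q).
\end{align}
The normal space is the orthogonal sum of $N'\otimes p$, $q\otimes(N^\perp\cap F)$ and the line through $q\otimes p$. These have dimensions $m$, $D-m-2$ and $1$. The map $B\mapsto Bp+B^*q$ stretches them by $\nm p$, $\nm q$ and $\nm{p-q}$ respectively, and their images are mutually orthogonal and span $(p-q)^\perp$. The component of $(P-P^\perp)I$ along $p-q$ has length $\kappa/\nm{p-q}$. Thus the right-hand side of \eqref{eqn:diff}, as a linear function of $(\dot t,B)$, has absolute determinant $\kappa\nm p^m\nm q^{D-m-2}$. This proves \eqref{eqn:jac}.

\smallskip
\noindent(\textbf{Step 2}). Next we apply the area formula. Let $a_k$ be the area of the unit sphere of $\R^k$, and let $c_k\equiv\int_0^\infty x^{k-1}e^{-x^2/2}dx=(2\pi)^{k/2}/a_k$. Use the weight
\[
\psi\equiv\frac{\nm p^m\nm q^{D-m-2}e^{-\nm{Z-sI}^2/2}}{c_m\,c_{D-m-2}\,t_1t_2}\cdot\mathbf 1\{1\leq\nm p,\nm q\leq n\}.
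\]
Recall that $\nm{Z-sI}^2=\nm p^2+\nm q^2$. For a fixed triple, $\iint\psi\,dt_1dt_2$ is therefore the probability that two independent $\chi$ variables, with $m$ and $D-m-2$ degrees of freedom, lie in $[1,n]$. This is at least $1/2$.

On the support of $\psi$ we have $1/(2n)\leq t_1,t_2\leq n$. Hence $|s|\leq n$, $\kappa\geq1/2$ and $(t_1t_2\kappa)^{-1}\leq8n^2$.

The ratio of the volumes of $\mathcal F_{s,Z}$ and $\Gr$ is $a_{m+1}a_{D-m-1}/(a_Da_{D-1})$. By the identity $a_{k+1}a_k=2(2\pi)^k/(k-1)!$,
\[
\frac{a_{m+1}a_{D-m-1}}{a_Da_{D-1}}\cdot\frac{(2\pi)^{D/2}}{c_m\,c_{D-m-2}}=2m(D-m-2)\binom{D-2}{m}\leq\frac{n^4}2\binom{D-2}m .
\]
Integrate $\psi\mathbf 1_{\mathcal E}$ against \eqref{eqn:jac}. The area formula shows that the probability in Theorem \ref{thm:law} is at most
\begin{align}\label{eqn:area}
16n^7\binom{D-2}m\sup_s\E\,\E_{s,G+sI}\big[\,|\det\mathcal J|\,\mathbf 1_{\mathcal E}\big],
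\end{align}
where the inner expectation is read as zero if $G+sI$ is singular or definite.

\smallskip
\noindent(\textbf{Step 3}). It remains to bound $\det\mathcal J$ in $L^2(\Prob_{s,Z})$. Let $(e_a)$ be an orthonormal eigenbasis of $\Omega$, with eigenvalues $(\omega_a)$. Then $\mathcal Je_a=\omega_aPe_a+(1-\omega_a)P^\perp e_a$. Expand the determinant column by column. The vectors $(Pe_a)_{a\in U}$ and $(P^\perp e_a)_{a\notin U}$ are dependent unless $|U|=m+1$. In that case their determinant has modulus $\ip{e_U}{\xi}^2$, where $e_U=\bigwedge_{a\in U}e_a$ and $\xi$ is a unit multivector representing $N$. Hence
\begin{align}\label{eqn:expand}
|\det\mathcal J|\leq\sum_{|U|=m+1}\ \prod_{a\in U}\omega_a\prod_{a\notin U}(1-\omega_a)\cdot\ip{e_U}{\xi}^2 .
\end{align}
The coefficients in this sum add up to $\pi(Z)$.

Write $\xi=(v/\nm v)\wedge\xi'$, where $\xi'$ represents $N'$. Contracting $e_U$ with $v/\nm v$ and projecting onto $F$ gives a decomposable $m$-vector of norm at most one. So $\ip{e_U}\xi^2$ is distributed as a constant in $[0,1]$ times $\Upsilon$, the squared determinant of an $m\times m$ corner of a Haar orthogonal matrix of order $D-2$.

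By the Cauchy--Binet formula, $\E\Upsilon=\binom{D-2}m^{-1}$. Let $\Gamma$ be a standard Gaussian $m\times(D-2)$ matrix, and let $\Gamma_0$ consist of its first $m$ columns. Then $(\det\Gamma_0)^2$ is the product of $\det(\Gamma\Gamma^\top)$ and an independent copy of $\Upsilon$. It is also a product of independent $\chi^2_1,\ldots,\chi^2_m$ variables. Consequently,
\[
\frac{\E\Upsilon^2}{(\E\Upsilon)^2}\leq\frac{\E(\det\Gamma_0)^4}{(\E(\det\Gamma_0)^2)^2}=\prod_{i=1}^m\frac{i+2}i\leq n^4 .
\]
Minkowski's inequality in \eqref{eqn:expand} now gives $\nm{\det\mathcal J}_{L^2}\leq n^2\pi(Z)\binom{D-2}m^{-1}$. The theorem follows from \eqref{eqn:area} and the Cauchy--Schwarz inequality.\qed

\section{Regularity of complementary triples}\label{sec:regular}

Call a complementary triple \emph{$K$-regular} if it has the following three properties.
\begin{enumerate}
\item[(R1)] $\nm{\bar S}_{\op}\leq K$.
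\item[(R2)] For all $X_1,X_2\in\Delta$, with $x=X_1-X_2$ and $b=\ip{\bar S}{X_1+X_2}^{1/2}$,
\[
\sqrt n\nm{P_{N'}x}\leq K\big(\sqrt\nu\nm x+b\big),\qquad
\sqrt\nu\nm{P_Fx}\leq K\big(\sqrt n\nm{P_{N'}x}+b\big).
\]
\item[(R3)] There is $H\in E$ with $0\preceq H\preceq I$ and $H\preceq K\nu\bar X$ such that the following holds. For each $a\in N'$ there is $W\in E$ with $\nm W_{\op}\leq2\sqrt n$ for which $\Psi\equiv HW+WH-HWH$ satisfies
\[
\tr\Psi=0,\qquad\nm\Psi\leq K\sqrt m,\qquad\ip a\Psi\geq\nu\nm a/K .
\]
\end{enumerate}
These conditions are semialgebraic, so they define a Borel set.

\begin{proposition}\label{prop:regular}
Let $N$ be uniform on $\Gr$. With probability at least $1-n^{-20}$, every complementary triple $(X,S,N)$ is $K$-regular, for some $K=K(\delta)$.
\end{proposition}

\subsection{The planted spectrum}

Let $\ell=\lceil n^{\delta/4}\rceil$, and apply Theorem \ref{thm:rigid} with $\varepsilon=\delta/10$. The semicircle density is at most $1$, and it vanishes like a square root at the edge. So for an absolute constant $c_0>0$, with probability at least $1-n^{-100}$,
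\begin{align}\label{eqn:rigid}
\begin{aligned}
&\gamma_1-\gamma_n\leq3,\qquad\gamma_i-\gamma_l\geq(l-i)/n-o(1)&&(i<l),\\
&\gamma_{\lfloor i/2\rfloor}-\gamma_i\geq c_0(i/n)^{2/3},\qquad\gamma_1-\gamma_i\leq c_0^{-1}(i/n)^{2/3}&&(\ell\leq i\leq n).
\end{aligned}
\end{align}

For a diagonal matrix $H$ with $0\preceq H\preceq I$, let $\Omega_H(W)\equiv HW+WH-HWH$. This self-adjoint operator on $E$ has eigenvalues $H_{ii}+H_{ll}-H_{ii}H_{ll}\in[0,1]$ for $i\leq l$. Its trace $d_H$ therefore satisfies
\begin{align}\label{eqn:dH}
\tfrac12(n+1)\tr H\leq d_H\leq(n+1)\tr H .
\end{align}

\begin{lemma}\label{lem:spectrum}
Suppose that $G$ satisfies \eqref{eqn:rigid}, that $Z=G+sI$ is nonsingular and indefinite, and that $|\tr\Omega-m|\leq m^{2/3}$. Work in an eigenbasis of $Z$ with decreasing eigenvalues, and write $\bar S=\operatorname{diag}(\mu_1,\ldots,\mu_n)$. There are $K_1=K_1(\delta)>1$, an index $j$ and a diagonal matrix $H$ such that:
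\begin{enumerate}
\item $j(j+1)/2\leq(1-1/K_1)m$, $\ \mu_i\geq K_1^{-1}(i/n)^{2/3}$ for $i>j$, and $\mu_n\leq K_1$;
\item $0\preceq H\preceq I$, $\ H\preceq K_1\nu\bar X$ and $d_H\geq(1+1/K_1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the eigenvalues of $Z$ as $z_i=\gamma_i+s/\sqrt{2n}$, and let $r$ be the number of positive ones. This does not affect \eqref{eqn:omega}, $\bar X$ or $\bar S$. Since $Z$ is indefinite, $|z_i|\leq3$ for all $i$.

For (1), it suffices to find $j\geq r$ with $j(j+1)/2\leq(1-c)m$ and
\begin{align}\label{eqn:far}
|z_i|\gtrsim(i/n)^{2/3}\quad\text{for }i>j .
\end{align}
Indeed, $j\leq(1-c)n$ then gives $\sum_{i>r}|z_i|\asymp n$, so that $\mu_i\asymp|z_i|$ for $i>r$. Put $\alpha=m/n^2$, and let $\alpha_0$ be a small absolute constant.

\smallskip
\noindent(\textbf{Case 1}: $\alpha\leq\alpha_0$). From $r^2/2\leq\tr\Omega\leq2m$ we get $r\leq n/2$. Suppose $r\geq\ell$. For $i\leq r/2$ and $l>r$, \eqref{eqn:rigid} gives
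\[
3\omega_{il}\geq z_i\geq\gamma_{\lfloor r/2\rfloor}-\gamma_r\geq c_0(r/n)^{2/3}.
\]
Summing over these pairs shows that $(r/n)^{5/3}=O(\alpha)$, that is, $r^2=O(\alpha^{1/5}m)$, with absolute constants. Also $\ell^2=o(m)$. So whether or not $r\geq\ell$, the index $j\equiv2\max\{r,\ell\}+2$ satisfies $j(j+1)\leq m$ once $\alpha_0$ is small.

For $i>j$ we have $\lfloor i/2\rfloor>r$, and hence $|z_i|\geq\gamma_{\lfloor i/2\rfloor}-\gamma_i\geq c_0(i/n)^{2/3}$. This is \eqref{eqn:far}. It also gives
\[
\frac{3m}4\leq\tr\Omega\leq\frac{j(j+1)}2+\sum_{i\leq r}z_i\sum_{l>j}\frac1{|z_l|}\leq\frac m2+\frac{3n}{c_0}\sum_{i\leq r}z_i .
\]
Thus $\sum_{i\leq r}z_i\geq c_0\nu/12$. On the other hand, $z_1\leq\gamma_1-\gamma_j\leq c_0^{-1}\alpha^{1/3}$. For small $\alpha_0$ it follows that $\nm{\bar X}_{\op}\leq1/(4\nu)$. Take $H=4\nu\bar X$. Then $H\preceq I$, and $d_H\geq2m$ by \eqref{eqn:dH}.

\smallskip
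\noindent(\textbf{Case 2}: $\alpha>\alpha_0$). Since $r(r+1)/2\leq\tr\Omega\leq rn$, Assumption \ref{ass:dim} gives $cn\leq r\leq(1-c)n$. By \eqref{eqn:rigid}, $z_i\geq c$ for $i\leq r/2$, and $z_l\leq-c$ for $l\geq(n+r)/2$. For all such pairs, both $\omega_{il}$ and $1-\omega_{il}$ are bounded below. As $\tr\Omega=m+o(n^2)$, there is $c_1=c_1(\delta)>0$ with
\[
\frac{r(r+1)}2+c_1n^2\leq m\leq D-\frac{(n-r)(n-r+1)}2-c_1n^2 .
\]

Take $j=r+\lceil\varepsilon n\rceil$ and $k=r-\lceil\varepsilon n\rceil$ for a small $\varepsilon=\varepsilon(\delta)$. Let $H$ be the projection onto the first $k$ coordinates. Then
\[
\frac{j(j+1)}2\leq m-\frac{c_1n^2}2,\qquad d_H=D-\frac{(n-k)(n-k+1)}2\geq m+\frac{c_1n^2}2 .
\]
By \eqref{eqn:rigid}, $|z_i|\geq\varepsilon/2$ whenever $i>j$ or $i\leq k$. The range $i>j$ gives \eqref{eqn:far}. The range $i\leq k$ gives $\nu\bar X_{ii}\geq\alpha_0\varepsilon/6$, so $H\preceq K_1\nu\bar X$.
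\end{proof}

\subsection{The planted subspace}

\begin{lemma}\label{lem:subspace}
Under the conditions of Lemma \ref{lem:spectrum}, a triple drawn from $\Prob_{s,Z}$ is $K$-regular with probability at least $1-e^{-cm}$.
\end{lemma}

\begin{proof}
Property (R1) is part of Lemma \ref{lem:spectrum}. Realize $N'$ as the row space of a standard Gaussian matrix $\Gamma:F\to\R^m$. With probability at least $1-e^{-cm}$ its singular values lie in $[cn,2n]$, and then $\nm{\Gamma x}\asymp n\nm{P_{N'}x}$ for all $x\in E$. In this proof $Z$ is fixed, and $G$ denotes a fresh standard Gaussian vector of $E$.

\smallskip
\noindent(\textbf{Step 1}). We verify (R2). Let $V$ be the space of matrices supported on the first $j$ rows and columns. If $X_1\in\Delta$ and $\ip{\bar S}{X_1}=0$, then $X_1\in V$. Let $T$ be the closed symmetric convex hull of the matrices
\[
P_{V^\perp}X_1\big/\ip{\bar S}{X_1}^{1/2},\qquad X_1\in\Delta,\quad\ip{\bar S}{X_1}>0 .
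\]
In the notation of (R2), we then have $x\in V+2bT$.

To bound $w(T)$, define $Y\in E$ by $Y_{il}=G_{il}/(\sqrt{\mu_i}+\sqrt{\mu_l})$ if $\max\{i,l\}>j$, and $Y_{il}=0$ otherwise. Then $P_{V^\perp}G=Y\bar S^{1/2}+\bar S^{1/2}Y$. For $X_1\in\Delta$, the Cauchy--Schwarz inequality gives
\[
|\ip{G}{P_{V^\perp}X_1}|\leq2\nm{X_1^{1/2}Y}\,\nm{\bar S^{1/2}X_1^{1/2}}\leq2\nm Y_{\op}\ip{\bar S}{X_1}^{1/2}.
\]
The variance of $Y_{il}$ is at most $K_1(n/\max\{i,l\})^{2/3}$. So the variances in each row sum to at most $3K_1n$, and each is at most $K_1n^{2/3}$. Theorem \ref{thm:bvh} yields $w(T)\leq2\E\nm Y_{\op}\lesssim\sqrt n$. In particular $T$ is compact. Since $\dim V\leq(1-1/K_1)m$, Lemma \ref{lem:section} gives (R2).

\smallskip
\noindent(\textbf{Step 2}). We verify (R3). For a small $\varepsilon=\varepsilon(\delta)$, let
\[
\mathcal K\equiv\big\{\Psi=\Omega_H(W):\ \nm W_{\op}\leq2\sqrt n,\ \tr\Psi=0,\ \nm\Psi^2\leq(1+\varepsilon)d_H\big\}.
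\]
By Lemma \ref{lem:spectrum} and \eqref{eqn:dH}, $(1+1/K_1)m\leq d_H\leq2K_1m$.

Let $\tilde G$ be the projection of $G$ onto the hyperplane orthogonal to $\Omega_H(I)$. Then $\tr\Omega_H(\tilde G)=0$ and $\E\nm{\tilde G-G}^2=1$. The variable $\ip{G}{\Omega_H(G)}$ has mean $d_H$ and variance at most $2d_H$, and it dominates $\nm{\Omega_H(G)}^2$. Moreover, $\nm G_{\op}/\sqrt n\to\sqrt2$ in probability. Hence, with probability $1-o(1)$,
\[
\Omega_H(\tilde G)\in\mathcal K\qquad\text{and}\qquad\ip{G}{\Omega_H(\tilde G)}\geq(1-\varepsilon/2)d_H .
\]
Since $0\in\mathcal K$, we get $w(\mathcal K)\geq(1-\varepsilon/2-o(1))d_H$. Projection onto $F$, which has codimension two, lowers the width by $O(\sqrt{d_H})$. Thus $w(P_F\mathcal K)\geq(1-\varepsilon)d_H$.

Apply Theorem \ref{thm:gordon}-(3) to $P_F\mathcal K$ with $t=\varepsilon\sqrt m$. For all unit vectors $y\in\R^m$,
\[
\max_{\Psi\in\mathcal K}\ip{\Gamma^*y}{\Psi}\geq(1-\varepsilon)d_H-(1+2\varepsilon)\sqrt{(1+\varepsilon)d_Hm}\gtrsim m,
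\]
provided $\varepsilon$ is small in terms of $K_1$. Every $a\in N'$ has the form $\Gamma^*y$ with $\nm y\geq\nm a/(2n)$. This proves (R3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Apply Theorem \ref{thm:law} to the set $\mathcal E$ of triples that are not $K$-regular, and fix $s$. The event that \eqref{eqn:rigid} fails contributes at most $n^{-100}$ to the expectation. If $|\tr\Omega-m|>m^{2/3}$, the Chernoff bound gives $\pi(Z)\leq e^{-cm^{1/3}}$. In all other cases with $\pi(Z)>0$, Lemma \ref{lem:subspace} gives $\Prob_{s,Z}(\mathcal E)\leq e^{-cm}$. Since $m\geq n^\delta$, the total is at most $32n^{9-100}$.
\end{proof}

\section{Growth inequalities: Proof of Theorem \ref{thm:growth}}\label{sec:growth}

\subsection{The solution as a complementary triple}

Let $\beta_0>0$ be independent of the data, with $n\beta_0^2$ distributed as a ratio $\chi^2_{m+1}/\chi^2_{D-m-1}$ of independent variables. Define
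\[
\beta\equiv\beta_0\nm{C_\perp},\qquad N\equiv M\oplus\R(C_\perp-\beta I).
\]
This $N$ is uniform on $\Gr$. To see this, note that a uniform element of $\Gr$ almost surely has a unique representation $M\oplus\R(C_0-\beta_0I)$, where $M\subset E_0$, $C_0$ is a unit vector of $E_0\cap M^\perp$, and $\beta_0>0$. Rotations fixing $I$ show that $(M,C_0)$ is uniform and independent of $\beta_0$. Finally, $n\beta_0^2/(1+n\beta_0^2)=\nm{P_NI}^2/n$ has the beta distribution with parameters $(m+1)/2$ and $(D-m-1)/2$.

We work on the event where Lemma \ref{lem:data} and Proposition \ref{prop:regular} hold and $n\beta_0^2\lesssim m/n^2$. It has probability at least $1-n^{-10}$. The conclusions of the theorem do not involve $\beta_0$.

Fix any solutions $X_*,y_*$, and put $C_*\equiv C+\A^*y_*=S_*-\lambda_*I$. Since $C\notin M$, we have $S_*\neq0$ and $\lambda_*>0$. Also $\lambda_*\leq\nm C_{\op}\leq2$. Set
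\[
\theta\equiv\frac{\beta n}{\beta+\lambda_*},\qquad u=\theta X_*-I,\qquad v=\frac{S_*}{\beta+\lambda_*}-I=\frac{C_*-\beta I}{\beta+\lambda_*}.
\]
Then $v\in N$. Moreover $u\perp M$ and $\ip{u}{C_\perp-\beta I}=-\theta(\lambda_*+\beta)+\beta n=0$. So $(\theta X_*,S_*/(\beta+\lambda_*),N)$ is a complementary triple, and it is $K$-regular, with $\bar X=X_*$ and $\bar S=S_*/\lambda_*$.

By (R1), $c\sqrt n\leq\nm{C_\perp}\leq\nm{C_*}\leq\nm{S_*}\leq K\lambda_*\sqrt n$. Therefore
\begin{align}\label{eqn:scales}
\lambda_*\asymp1,\qquad\nm{S_*}_{\op}\lesssim1,\qquad\nm{C_*}\asymp\nm{C_\perp}\asymp\sqrt n,\qquad\nm{y_*}\lesssim\sqrt n .
\end{align}
Next, $\beta\lesssim\sqrt m/n$ gives $\theta\lesssim\sqrt m$. Together with Lemma \ref{lem:data}-(3), this shows that $\nm u\lesssim\sqrt n$.

Let $\hat v=v/\nm v$. We need two facts about this direction. First, for $x\in E_0$,
\begin{align}\label{eqn:vcomp}
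|\ip{\hat v}x|=\frac{|\ip{S_*}x|}{\nm{C_*-\beta I}}\lesssim\frac{|\ip{S_*}x|}{\sqrt n}.
\end{align}
Second,
\[
\operatorname{dist}(\hat v,M)^2=\frac{\nm{C_\perp}^2+\beta^2n}{\nm{C_*}^2+\beta^2n}\gtrsim1 .
\]
Since $M\subset N=N'\oplus\R\hat v$ and $\dim M=\dim N'$, it follows that $P_{N'}$ maps $M$ bijectively onto $N'$, with
\begin{align}\label{eqn:angle}
\nm{P_{N'}a}\gtrsim\nm a\quad\text{for }a\in M .
\end{align}
Thus each unit vector of $N'$ is a vector of $M$ of bounded norm plus a bounded multiple of $\hat v$. As $\nm{\A x}\asymp\nm{P_Mx}$, we conclude that for all $x\in E$,
\begin{align}\label{eqn:transfer}
\nm{\A x}\lesssim\nm{P_{N'}x}+|\ip{\hat v}x|,\qquad\nm{P_{N'}x}\lesssim\nm{\A x}+|\ip{\hat v}x| .
\end{align}

\subsection{Restricted smoothness and primal growth}

Let $X,X'\in\Delta$, $x=X-X'$ and $b^2=\gap(X)+\gap(X')$. By \eqref{eqn:scales}, $b\lesssim1$, and $b$ is comparable to the quantity of the same name in (R2). By \eqref{eqn:vcomp}, $\sqrt n|\ip{\hat v}x|\lesssim b$. Claim (1) now follows from the first inequalities in \eqref{eqn:transfer} and (R2).

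For (2), take $X'=X_*$, so that $\A x=\A X$ and $b^2=\gap(X)$. The second inequalities in (R2) and \eqref{eqn:transfer} give
\[
\sqrt\nu\nm{P_Fx}\lesssim\sqrt n\nm{\A X}+b .
\]
Write $x=P_Fx+\ip{\hat v}x\hat v+\zeta u$ and pair this with $S_*$. We have $\ip{S_*}u=-n\lambda_*$ and $\nm{S_*}\lesssim\sqrt n$, so $n|\zeta|\lesssim\sqrt n\nm{P_Fx}+b$. Since $\nm u\lesssim\sqrt n$, it follows that $\nm x\lesssim\nm{P_Fx}+b/\sqrt n$. This proves (2), because $\nu\leq n$.

\subsection{Dual growth}

Constants may now depend on $R$. Let $y,\lambda,Q,S$ be as in claim (3). Put $h=\ip{X_*}S$, $a=\A^*(y-y_*)$ and $\lambda'=\lambda-\lambda_*$, so that
\begin{align}\label{eqn:S}
S=S_*+a+\lambda'I+Q .
\end{align}
We may assume $h+\nu^{-1}\nm Q^2\leq R^2$, since otherwise the claim is trivial. Let $H$ be the matrix in (R3). Then $\tr H\leq K\nu$, $HS_*=0$ and $\ip HS\leq K\nu h$.

We first show that
\begin{align}\label{eqn:Phi}
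\ip\Phi S\lesssim\nu\qquad\text{whenever }0\preceq\Phi\preceq I\text{ and }\tr\Phi\leq\tr H .
\end{align}
Such a matrix has $\nm\Phi_{\nuc}\lesssim\nu$ and $\nm\Phi\lesssim\sqrt\nu$. Hence $\ip\Phi{S_*}\lesssim\nu$ and $|\ip\Phi Q|\lesssim\nu$. By Lemma \ref{lem:data}-(2), we also have $|\ip\Phi a|\leq R\sqrt n\nm{\A\Phi}\lesssim\nu$. Thus \eqref{eqn:S} gives
\[
|\ip\Phi S-\lambda'\tr\Phi|\lesssim\nu .
\]
The choice $\Phi=H$ shows that $|\lambda'|\tr H\lesssim\nu$, and \eqref{eqn:Phi} follows.

Now apply (R3) to $P_{N'}a$, and let $W,\Psi$ be the resulting matrices. The matrix $\Psi$ is orthogonal to $I$ and to $S_*$, and hence to $v$. By \eqref{eqn:angle} and \eqref{eqn:S},
\[
\nu\nm a\lesssim\ip{P_{N'}a}\Psi=\ip a\Psi=\ip S\Psi-\ip Q\Psi .
\]
With $Y=W(I-H/2)$ we have $\Psi=HY+Y^\top H$, and \eqref{eqn:Phi} applies to $\Phi=Y^\top HY/(4n)$. Since $S\succeq0$, the Cauchy--Schwarz inequality gives
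\[
\ip S\Psi\leq2\ip HS^{1/2}\ip{Y^\top HY}S^{1/2}\lesssim\sqrt{\nu h}\cdot\sqrt{n\nu}.
\]
Finally $|\ip Q\Psi|\lesssim\sqrt m\nm Q$. Dividing by $\nu\sqrt n$, we obtain $\nm a/\sqrt n\lesssim\sqrt h+\nm Q/\sqrt\nu$. This proves (3), since $\nm a\asymp\nm{y-y_*}$.

Any primal solution has $\A X=0$ and $\gap(X)=0$, so it equals $X_*$ by (2). For a dual solution $y$ we may take $\lambda=\lambda_*$ and $Q=0$. Then $\ip{X_*}S=0$, and (3) with a large enough $R$ gives $y=y_*$.\qed

\section{Convergence: Proof of Theorem \ref{thm:main}}\label{sec:conv}

Work on the event of Theorem \ref{thm:growth}. Let $K_0\geq1$ be the constant $K$ of that theorem, and suppose $\eta\leq1/(2K_0)$. Implicit constants below do not depend on $\eta$.

\smallskip
\noindent(\textbf{Step 1}). We derive the energy identity, which is a rearrangement of the standard one for \eqref{eqn:pdhg}. Put
\[
d_k=X_{k+1}-X_k,\qquad\bar y_k=y_k-\sigma\A X_k,\qquad g_k=\gap(X_k).
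\]
Then $\bar y_0=0$ and $\bar y_{k+1}=\bar y_k+\sigma\A X_{k+1}$. By the optimality condition of the projection, there is $\lambda_k\in\R$ such that
\begin{align}\label{eqn:Sk}
S_k\equiv C+\A^*y_k+\lambda_kI+\nu d_k\succeq0,\qquad\ip{S_k}{X_{k+1}}=0 .
\end{align}
Let $h_k=\ip{X_*}{S_k}\geq0$. Expanding $\ip{S_k-S_*}{X_{k+1}-X_*}$ in two ways gives
\[
\ip{\bar y_k-y_*}{\A X_{k+1}}+\sigma\ip{\A X_k}{\A X_{k+1}}+\nu\ip{d_k}{X_{k+1}-X_*}=-g_{k+1}-h_k .
\]
Define $\mathcal V_k\equiv\nu\nm{X_k-X_*}^2+\sigma^{-1}\nm{\bar y_k-y_*}^2$. Polarizing the three inner products, we obtain
\begin{align}\label{eqn:energy}
\mathcal V_{k+1}-\mathcal V_k+\sigma\nm{\A X_k}^2+\nu\nm{d_k}^2+2g_{k+1}+2h_k=\sigma\nm{\A d_k}^2 .
\end{align}

\smallskip
\noindent(\textbf{Step 2}). By Theorem \ref{thm:growth}-(1), the right-hand side of \eqref{eqn:energy} is at most $\frac12(\nu\nm{d_k}^2+g_k+g_{k+1})$. So $\mathcal W_k\equiv\mathcal V_k+g_k\geq0$ satisfies
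\begin{align}\label{eqn:decrease}
\mathcal W_{k+1}\leq\mathcal W_k-\mathcal D_k,\qquad
\mathcal D_k\equiv\sigma\nm{\A X_k}^2+\tfrac12\nu\nm{d_k}^2+\tfrac12g_k+2h_k .
\end{align}
In particular, $\mathcal D_k\leq\mathcal W_k\leq\mathcal W_0$.

Initially $\A X_0=0$ and $g_0=\lambda_*\leq2$. Theorem \ref{thm:growth}-(2) and the bound on $y_*$ then give $\mathcal W_0\lesssim1/\eta$. Consequently,
\begin{align}\label{eqn:ybound}
\nm{y_k-y_*}\leq\nm{\bar y_k-y_*}+\sigma\nm{\A X_k}\leq2\sqrt{\sigma\mathcal W_k}\leq R\sqrt n
\end{align}
for all $k$, where $R$ depends only on $\delta$.

\smallskip
\noindent(\textbf{Step 3}). Theorem \ref{thm:growth}-(2) gives $\nu\nm{X_k-X_*}^2\lesssim\mathcal D_k/\eta$. By \eqref{eqn:Sk} and \eqref{eqn:ybound}, Theorem \ref{thm:growth}-(3) applies with $Q=\nu d_k$ and gives $\nm{y_k-y_*}^2\lesssim n\mathcal D_k$. Hence
\[
\sigma^{-1}\nm{\bar y_k-y_*}^2\leq2\sigma^{-1}\nm{y_k-y_*}^2+2\sigma\nm{\A X_k}^2\lesssim\mathcal D_k/\eta .
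\]
Together with $g_k\leq2\mathcal D_k$, these bounds show that $\mathcal W_k\lesssim\mathcal D_k/\eta$. By \eqref{eqn:decrease}, $\mathcal W_k\lesssim\eta^{-1}(1-c\eta)^k$.

Finally, $\nu\nm{X_k-X_*}^2\leq\mathcal W_k$, and $\nm{y_k-y_*}^2/n\leq4\eta\mathcal W_k$ by \eqref{eqn:ybound}. The theorem follows after enlarging $K$.\qed

\end{document}
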